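\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dom}{\gamma}
\newcommand{\wcol}{\mathrm{wcol}}

\title{On distance domination and independence in sparse graphs without LP rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvořák~\cite{apxlp} related the distance $r$ domination number, the distance $2r$ independence number and their
relaxations by a chain of inequalities involving weak coloring numbers. His proof rounds two linear programs, one of
them with the help of a theorem on hypergraph matchings. We replace both roundings by the choice of one maximal set
and one double count. The resulting bounds are also stronger.
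\end{abstract}

All graphs in this note are finite and non-empty, and $r$ and $b$ are positive integers. We write $N_i[v]$ for the set of
vertices at distance at most $i$ from a vertex $v$ of a graph $G$. A set of vertices is \emph{$r$-dominating} if it meets
every ball $N_r[v]$, and \emph{$(2r,b)$-independent} if it has at most $b$ vertices in every such ball. Let $\dom_r(G)$
be the size of a smallest set of the first kind and $\alpha_{2r,b}(G)$ the size of a largest set of the second kind.
For $b=1$ we get the \emph{$2r$-independent} sets, whose vertices are pairwise at distance greater than $2r$, and we
put $\alpha_{2r}(G)=\alpha_{2r,1}(G)$.

The fractional versions of these parameters are
\begin{align*}
\dom^\star_r(G)&=\min\Bigl\{\sum_{v} x_v : x\ge 0,\ \sum_{v\in N_r[u]}x_v\ge 1\text{ for all $u\in V(G)$}\Bigr\},\\
\alpha^\star_{2r}(G)&=\max\Bigl\{\sum_{u} y_u : y\ge 0,\ \sum_{u\in N_r[v]}y_u\le 1\text{ for all $v\in V(G)$}\Bigr\}.
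\end{align*}
They are equal by LP duality. The characteristic vector of an $r$-dominating set is feasible for the first program, and
that of a $(2r,b)$-independent set, divided by $b$, is feasible for the second. This gives the following.

\begin{observation}\label{obs-easy}
For all $G$, $r$ and $b$,
$$\frac1b\alpha_{2r,b}(G)\le\alpha^\star_{2r}(G)=\dom^\star_r(G)\le\dom_r(G).$$
\end{observation}

Bounds in the opposite direction hold in sparse graphs. Given a linear ordering of $V(G)$, let $Q_i(v)$ consist of the
vertices $x$ joined to $v$ by a path of length at most $i$ whose smallest vertex is $x$; in particular, $v\in Q_i(v)$.
The \emph{weak $i$-coloring number} $\wcol_i(G)$ of Kierstead and Yang~\cite{ky} is the least value of
$\max_v|Q_i(v)|$ attained by an ordering. Dvořák~\cite{apxdomin} showed that
$\dom_r(G)\le\wcol_{2r}^2(G)\alpha_{2r}(G)$, and later refined the picture as follows.

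\begin{theorem}[Dvořák~\cite{apxlp}]\label{thm-chain}
Let $G$ be a graph, let $r$ be a positive integer, and let $b=\wcol_r^2(G)$. Then
$$\frac1b\dom_r(G)\le\dom^\star_r(G)=\alpha^\star_{2r}(G)\le 2\alpha_{2r,b}(G)\le 4b\,\wcol_{2r}(G)\alpha_{2r}(G).$$
\end{theorem}

Nearly all the work in~\cite{apxlp} goes into the first two inequalities. The first is proved by rounding a fractional
dominating set, using a charging argument that extends the one of Bansal and Umboh~\cite{bu}. The second is proved by
rounding the dual solution, using a theorem of Parekh and Pritchard~\cite{pp} on $b$-matchings in hypergraphs.
Our point is that both follow from a single inequality between integral parameters, which is easier to prove than
either of them.

\begin{theorem}\label{thm-main}
Let $G$ be a graph, let $r$ be a positive integer, and let $b=\wcol_r^2(G)$. Then
$$\dom_r(G)\le\alpha_{2r,b}(G).$$
\end{theorem}

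Indeed, Theorem~\ref{thm-main} and Observation~\ref{obs-easy} give
\begin{equation}\label{eq-chain}
\frac1b\dom_r(G)\le\frac1b\alpha_{2r,b}(G)\le\alpha^\star_{2r}(G)=\dom^\star_r(G)\le\dom_r(G)\le\alpha_{2r,b}(G).
\end{equation}
This contains the first two inequalities of Theorem~\ref{thm-chain}, the second one without the factor $2$.
The third is a short averaging argument (Lemma~\ref{lemma-ind}). As a by-product, the bound
$\dom_r(G)\le4\wcol_r^4(G)\wcol_{2r}(G)\alpha_{2r}(G)$ implied by Theorem~\ref{thm-chain} improves to
$$\dom_r(G)\le 2\wcol_r^2(G)\wcol_{2r}(G)\alpha_{2r}(G).$$

The closest earlier argument is due to Bosek, Nadara, Pilipczuk and Zych-Pawlewicz~\cite[Section~8.1]{bnpz}. They take a
maximal family of pairwise disjoint sets $Q_r(v)$ and show that its union is an $r$-dominating set of size at most
$\wcol_r^2(G)\dom_r(G)$. Their reasoning also yields the first inequality of Theorem~\ref{thm-chain}. It does not yield the
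second, since the dominating set may be $\wcol_r(G)$ times larger than the family. We avoid this loss by letting the
sets cover each vertex up to $\wcol_r(G)$ times and selecting the vertices where the limit is reached.
For $r=1$, Morgan, Solomon and Wein~\cite{msw} use a similar threshold: their algorithm for graphs of bounded
arboricity selects a vertex once it has received enough votes. Also for $r=1$, Bonamy, Dvořák, Michel and
Mikšaník~\cite[Section~3]{bdmm} use a union of several maximal packings to dominate most of a graph.
The two properties isolated in Section~\ref{sec-sys}, the bound on $|N_r[v]\cap Y|$ in Section~\ref{sec-dom}, and the idea of
Lemma~\ref{lemma-ind} come from~\cite{apxlp}; we prove all of them here.

\section{Weak coloring numbers and set systems}\label{sec-sys}

We need only two properties of the sets $Q_i(v)$. For a positive integer $s$, an \emph{$s$-system} in $G$ assigns to each
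vertex $v$ sets $Q_0(v)\subseteq Q_1(v)\subseteq\cdots\subseteq Q_s(v)$ such that the following holds.
\begin{description}
\item[(NEAR)] $v\in Q_i(v)\subseteq N_i[v]$ for $0\le i\le s$.
\item[(MEET)] If $u\in N_s[v]$, then $Q_i(u)\cap Q_{s-i}(v)\neq\emptyset$ for some $i\in\{0,\ldots,s\}$.
\end{description}
We write $\Delta_i(Q)=\max_v|Q_i(v)|$.

\begin{observation}\label{obs-wcol}
Every graph $G$ has an $s$-system $Q$ with $\Delta_s(Q)=\wcol_s(G)$.
\end{observation}
\begin{proof}
Take the sets $Q_i(v)$ of an ordering that attains $\wcol_s(G)$. They are nested and satisfy (NEAR) by definition.
For (MEET), let $x$ be the smallest vertex on a shortest path from $u$ to $v$, and let $i$ be the distance from $u$ to $x$.
The two subpaths ending in $x$ show that $x\in Q_i(u)\cap Q_{s-i}(v)$.
\end{proof}

This is all that Theorems~\ref{thm-chain} and~\ref{thm-main} require, but the same language covers the more general
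results of~\cite{apxlp}. An \emph{$s$-augmentation}, as defined there, is a directed graph on $V(G)$ with edge lengths in
$\{0,\ldots,s\}$ and a loop of length $0$ at each vertex. For each $s'\le s$, two vertices must be within distance $s'$
in $G$ exactly when some vertex sends edges of total length at most $s'$ to the two of them. Let $Q_i(v)$ be the set of
tails of the edges of length at most $i$ entering $v$. The loops and the ``if'' direction give (NEAR), and the ``only
if'' direction gives (MEET). Thus $Q$ is an $s$-system, and $\Delta_i(Q)$ is the parameter $\Delta_i$ of the
augmentation. For example, an orientation of $G$ with indegrees at most $d$ gives a $1$-system with $\Delta_0(Q)=1$ and
$\Delta_1(Q)\le d+1$, in which $Q_1(v)$ consists of $v$ and its inneighbors.

\section{Domination}\label{sec-dom}

The following statement replaces both rounding arguments.

\begin{theorem}\label{thm-dom}
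Let $Q$ be an $r$-system in a graph $G$, let $k=\Delta_r(Q)$, and let $b=k+(k-1)\Delta_{r-1}(Q)$. Then $G$ has an
$r$-dominating set $D$ and a $(2r,b)$-independent set $Y$ with $|D|\le|Y|$.
\end{theorem}
\begin{proof}
Choose an inclusionwise maximal set $Y\subseteq V(G)$ such that each vertex belongs to $Q_r(y)$ for at most $k$ vertices
$y\in Y$. Let $S$ be the set of vertices for which this number is exactly $k$, and let
$$Z=\{v\in V(G):Q_r(v)\cap S=\emptyset\}.$$
By (NEAR), each vertex outside $Z$ is within distance $r$ of $S$, so $D=S\cup Z$ is $r$-dominating.
We have $Z\subseteq Y$, since a vertex of $Z\setminus Y$ could be added to $Y$. Double counting gives
$$k|S|=\sum_{y\in Y}|Q_r(y)\cap S|\le k|Y\setminus Z|,$$
and hence $|D|\le|Y\setminus Z|+|Z|=|Y|$.

Now fix a vertex $v$. By (MEET), we can assign to each $y\in N_r[v]\cap Y$ a vertex $x\in Q_i(y)\cap Q_{r-i}(v)$, for some $i$.
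By the choice of $Y$, each $x\in Q_r(v)$ is assigned to at most $k$ vertices $y$. If $x\notin Q_{r-1}(v)$, it is assigned to at most one,
because then $i=0$ and $y=x$. Therefore
$$|N_r[v]\cap Y|\le|Q_r(v)|+(k-1)|Q_{r-1}(v)|\le b.\qedhere$$
\end{proof}

Since $\Delta_{r-1}(Q)\le k$, we have $b\le k^2$, so $Y$ is also $(2r,k^2)$-independent. With the system of
Observation~\ref{obs-wcol}, this proves Theorem~\ref{thm-main}.

For orientations we get the following corollary. The version derived from~\cite{apxlp} and used in~\cite{bdmm} has
$\dom_1(G)/(4d+2)$ in place of $\dom_1(G)$.

\begin{corollary}
A graph $G$ that can be oriented with indegrees at most $d$ has a $(2,2d+1)$-independent set of size at least $\dom_1(G)$.
\end{corollary}

\section{Independence}

It remains to extract a $2r$-independent set from a $(2r,b)$-independent one.

\begin{lemma}\label{lemma-ind}
Let $Q$ be a $2r$-system in a graph $G$ and let $m=\Delta_{2r}(Q)$. For every positive integer $b$, each
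$(2r,b)$-independent set $Y$ has a $2r$-independent subset of size at least $|Y|/(2bm)$.
\end{lemma}
\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. Call a pair $(u,v)\in Y\times Y$ \emph{good} if
$v\in N_r[x]$ for some $x\in Q_{2r}(u)$. There are at most $bm|Y|$ good pairs.
If $u,v\in Y$ are within distance $2r$, then (MEET) gives a vertex $x\in Q_i(u)\cap Q_{2r-i}(v)$. By (NEAR),
the pair $(u,v)$ is good when $i\ge r$, and $(v,u)$ is good when $i\le r$. Hence
$$\sum_{u\in Y}|N_{2r}[u]\cap Y|\le 2bm|Y|,$$
and some $u\in Y$ satisfies $|N_{2r}[u]\cap Y|\le 2bm$. Apply the induction hypothesis to $Y\setminus N_{2r}[u]$ and add $u$
to the resulting set.
\end{proof}

By Observation~\ref{obs-wcol}, the lemma gives $\alpha_{2r,b}(G)\le 2b\,\wcol_{2r}(G)\alpha_{2r}(G)$. Together
with~\eqref{eq-chain}, this completes the proof of Theorem~\ref{thm-chain}.

Both proofs are polynomial-time algorithms once the systems are given, and no linear program has to be solved.
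One pass through the vertices, with a counter at each vertex, finds the set $Y$ of Theorem~\ref{thm-dom}. The
resulting $r$-dominating set has size at most $|Y|\le b\dom^\star_r(G)$. Applied to the same set $Y$,
Lemma~\ref{lemma-ind} returns a $2r$-independent set of size at least $|Y|/(2bm)\ge\alpha^\star_{2r}(G)/(2bm)$.

Finally, we combine Observation~\ref{obs-easy}, Theorem~\ref{thm-dom} and Lemma~\ref{lemma-ind} for arbitrary systems.
The result includes the form of Theorem~\ref{thm-chain} for augmentations given at the end of~\cite{apxlp}.

\begin{corollary}
Let $Q$ be an $r$-system and $Q'$ a $2r$-system in a graph $G$, and let $b$ be an integer with
$b\ge\Delta_r(Q)+(\Delta_r(Q)-1)\Delta_{r-1}(Q)$. Then
$$\frac1b\dom_r(G)\le\dom^\star_r(G)=\alpha^\star_{2r}(G)\le\dom_r(G)\le\alpha_{2r,b}(G)\le2b\,\Delta_{2r}(Q')\alpha_{2r}(G).$$
In particular, these inequalities hold with $\wcol_{2r}(G)$ in place of $\Delta_{2r}(Q')$ when $b=\wcol_r^2(G)$, and also
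when $r=1$, $b=2d+1$ and $G$ can be oriented with indegrees at most $d$.
\end{corollary}

\end{document}
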